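# Relative Completeness for Higher-Order Probabilistic Programs

Claude

*Autonomous unpublished manuscript*

### Reasoning about Borel Functionals, Oracles, and the Continuum Hypothesis

**Abstract.** Sato, Aguirre, Barthe, Gaboardi, Garg and Hsu gave a logic PL for higher-order programs with continuous sampling and conditioning, and proved it sound for quasi-Borel spaces. We add valid axioms and prove the converse, for the same semantics, relative to optimal oracles.

For specifications about numbers, Borel functions, measures and kernels, the extended logic is complete relative to second-order arithmetic, whatever the order of the programs. For specifications that also quantify over functionals, it is complete relative to the theory of the reals with quantifiers over unions of $\aleph_1$ Borel sets. Under the continuum hypothesis, this second oracle suffices at every order, provided distributions are formed over first-order data.

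We also show that the change of oracle is unavoidable in ZFC. A single second-order judgment is valid exactly when the continuum hypothesis holds, and completeness of the second-order fragment relative to second-order arithmetic is independent of ZFC.

## 1 Introduction

A soundness theorem says that a program logic proves nothing false. It leaves open whether a correct program can have no proof. For logics containing arithmetic, the usual answer is *relative completeness* [Cook 1978]: every valid specification is derivable, given an oracle for true statements about the underlying data.

The logics PL, UPL and RPL of Sato et al. [2019] describe higher-order probabilistic programs. Their central theorem is soundness in the category $\mathbf{QBS}$ of quasi-Borel spaces [Heunen et al. 2017]. Three features make a converse difficult:

- *Continuous sampling.* Expectations are integrals, and their integrands are computed by higher-order recursive programs.
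- *Higher-order quantifiers.* Assertions range over all morphisms of $\mathbf{QBS}$, including those that no program denotes.
- *Equality of measures.* Distributions over functions are compared by testing them against all functionals, so even an equation contains a higher-order quantifier.

**Our work.** We extend PL by recursive sets of axioms, all provably valid in ZFC. The resulting system is:

- *complete for first-order specifications* of arbitrary programs, relative to second-order arithmetic;
- *complete for second-order specifications*, relative to the theory of the reals and the unions of $\aleph_1$ Borel sets;
- *complete at all orders*, relative to third-order arithmetic, assuming the continuum hypothesis (CH) and a restriction on the types over which distributions are formed.

In each case the oracle has the same Turing degree as validity, so no weaker oracle would do. The results carry over to UPL and RPL.

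The statement one would most like is that the whole logic is complete relative to the arithmetic of the reals. Theorem 7.1 shows that this fails for every recursive axiomatization whose soundness survives forcing, and under CH for every sound recursive axiomatization.

Two semantic facts drive these results. First, the space of Borel functions maps onto a discrete space with $\aleph_1$ points, which puts set theory into the second-order fragment. Second, under CH the higher types satisfy continuity and density theorems for sequences of length $\omega_1$, which stops the complexity from growing further.

The first two completeness results need no set-theoretic hypothesis. We do not know whether the two restrictions in the third can be removed.

## 2 Completeness by Example

**Monte Carlo approximation.** Sato et al. bound the error of a Monte Carlo estimator in a judgment with variables $d:M[\mathtt{real}]$ and $h:\mathtt{real}\to\mathtt{real}$ and numerical parameters. This is a *level 1* judgment in the sense of Section 4. Our theorem says that every valid judgment of this shape is derivable, even if the estimator uses recursion at high types and nested conditioning.

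**A random predicate.** Sabok et al. [2021] proved that
$$\mathtt{mlet}\ a=\mathtt{Uniform}(0,1)\ \mathtt{in}\ \mathtt{return}(\lambda x.\,x=a)\;=\;\mathtt{return}(\lambda x.\,\mathtt{false})$$
holds in $\mathbf{QBS}$. This is an equation between measures on a function space. It has *level 2*, and our theorem makes it derivable.

**An undecided specification.** Write $\mathsf B$ for $\mathtt{real}\to\mathtt{real}$. For $G:\mathsf B\to\mathtt{real}$, let $\mathrm{Enum}(G)$ be
$$(\forall r\,\exists A.\ GA=r)\ \land\ \forall a:\mathtt{real}\to\mathsf B.\ \exists s:\mathtt{nat}\to\mathtt{real}.\ \forall r\,\exists n.\ G(a\,r)=s\,n.$$
It says that $G$ is onto, but takes only countably many values on any Borel family of functions. The level 2 sentence $\exists G.\,\mathrm{Enum}(G)$ is valid if and only if CH holds (Proposition 6.2).

## 3 HPProg: The Language and Its Types

We use the language HPProg of Sato et al. Its *base types* are $\mathtt{unit}$, $\mathtt{bool}$, $\mathtt{nat}$, $\mathtt{real}$ and $\mathtt{pReal}=[0,\infty]$. *Basic types* $\tilde\tau$ are built from these by products and lists. General types also allow $\sigma\to\tau$ and the type $M[\tau]$ of measures.

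Terms include $\lambda$-abstraction, pairs, $\mathtt{case}$, terminating $\mathtt{letrec}$, $\mathtt{return}$, $\mathtt{bind}$, $\mathtt{query}$ and primitive distributions. They also include $\mathtt{scale}$, $\mathtt{normalize}$ and the expectation $\mathbb E(\mu,f)$ of $f:\tau\to\mathtt{pReal}$. All term formers may be nested.

Put $\mathtt{unif}=\mathtt{Uniform}(0,1)$. For $s:\mathtt{real}\to\tau\times\mathtt{pReal}$, define the weighted sampler
$$\mathtt{smp}(s)=\mathtt{bind}\ \ \mathtt{scale}(\mathtt{unif},\pi_2\circ s)\ \ (\lambda u.\,\mathtt{return}\ \pi_1(s\,u)).$$

The original presentation leaves two parameters open. We fix them as follows.

**Primitives.** We allow any finite list of constants and Borel functions on base types, definable in second-order arithmetic, that contains:

- arithmetic and comparisons, with $0\cdot\infty=0$, and the floor function;
- a pairing bijection $\mathbb R^2\to\mathbb R$ and its projections;
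- an injection $\iota$ of each base type into $\mathtt{real}$, with a left inverse;
- the function $\mathrm{inv}$ on $\mathtt{pReal}$, equal to $1/m$ for $0<m<\infty$ and to $0$ otherwise;
- for each primitive distribution $P$, functions $a_P,w_P$ with $P(\vec x)=\mathtt{smp}(\lambda u.\langle a_P(\vec x,u),w_P(\vec x,u)\rangle)$.

**Recursion.** The size $|z|$ of a number is its value, and that of a list is its length. The termination test for $\mathtt{letrec}\ f\,z=e$ is decidable and accepts structural recursion. Recursive calls are on smaller arguments, in the sense that every accepted body satisfies
$$(\forall y.\ |y|<|z|\Rightarrow f\,y=g\,y)\ \Rightarrow\ e=e[g/f].\tag{Guard}$$

We distinguish four classes of types:
$$\begin{array}{ll}
\text{small}&\varsigma::=\tilde\tau\mid\varsigma\times\varsigma\mid\mathtt{list}(\varsigma)\mid M[\varsigma]\mid\tilde\tau\to\varsigma\\
\text{observable}&o::=\tilde\tau\mid M[\tilde\tau]\mid o\times o\mid\mathtt{list}(o)\mid\varsigma\to o\\
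\text{second-order}&\psi::=\varsigma\mid\psi\times\psi\mid\mathtt{list}(\psi)\mid\varsigma\to\psi\\
\text{tame}&\theta::=\varsigma\mid\theta\times\theta\mid\mathtt{list}(\theta)\mid\theta\to\theta
\end{array}$$
Small types include kernels, random functions and distributions over distributions. A type of any order is tame as long as $M$ is applied only to small types.

## 4 PL: The Logic and Its Oracles

PL is many-sorted predicate logic over these terms, with atomic formulas $t=t'$ and, at numerical types, $t<t'$. A judgment $\Gamma\mid\Psi\vdash\phi$ is *valid* if, in $\mathbf{QBS}$, every environment satisfying $\Psi$ satisfies $\phi$. We identify a judgment with its universal closure.

A judgment has

- **level 1** if its free and quantified variables have small types and its equations are at observable types;
- **level 2** if its free and quantified variables, equations and $\mathtt{letrec}$ expressions have second-order types;
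- **level 3** if its free and quantified variables, equations and $\mathtt{letrec}$ expressions have tame types.

Other subterms are unrestricted. In particular, level 1 places no restriction on programs.

A *ground formula* uses only variables of base type, constants and primitive functions. The first oracle $\mathcal O_1$ is the set of true ground sentences. It is intertranslatable with true second-order arithmetic.

For the second oracle, put $\mathtt{set}=\mathsf B\to\mathtt{list}(\mathtt{real})$, and let $r\in H$ abbreviate $\exists A.\ HA=[r]$. The oracle $\mathcal O_2$ consists of the valid sentences built from ground formulas and formulas $r\in H$, with quantifiers over base types and $\mathtt{set}$. Proposition 6.2 describes it without reference to quasi-Borel spaces.

**Codes.** Fix a $\Sigma^1_1$ set $V\subseteq\mathbb R^4$ universal for the analytic subsets of $\mathbb R^3$. Using the pairing bijection, define $\mathsf U(\langle e,p\rangle,x,y)\iff V(e,p,x,y)$. Write $c\cdot x=y$ if $y$ is the unique real with $\mathsf U(c,x,y)$. This is a ground formula.

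The total functions $x\mapsto c\cdot x$ are exactly the Borel functions, because a function is Borel if and only if its graph is analytic [Kechris 1995, 14.12]. For $A:\mathsf B$, write $c\Vdash A$ for $\forall r.\ c\cdot r=A\,r$.

Let $\mathrm{Int}(c,y)$ be a ground formula saying that $c$ codes $\iota\circ f$ for some $f:\mathbb R\to[0,\infty]$ with $\int_0^1f=y$. Such a formula exists because outer measure is defined by countable covers by intervals.

## 5 Axioms for Completeness

### 5.1 First-order axioms

The set $\mathsf{Ax}_1$ consists of the following schemes.

**(Str)** Double negation elimination; the $\beta$-rules and extensionality for functions and pairs; the constructor, case and induction laws for data types; unfolding of $\mathtt{letrec}$; and (Guard).

**(Meas)** $(\forall f.\ \mathbb E(\mu,f)=\mathbb E(\nu,f))\Rightarrow\mu=\nu$.

**(Exp)** The equations for primitive distributions in Section 3, the definition of $\mathtt{query}$ as $\mathtt{scale}$ followed by $\mathtt{normalize}$, and
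$$\begin{aligned}
\mathbb E(\mathtt{return}\,x,f)&=f\,x,\\
\mathbb E(\mathtt{bind}\,\mu\,k,f)&=\mathbb E(\mu,\lambda x.\,\mathbb E(k\,x,f)),\\
\mathbb E(\mathtt{scale}(\mu,w),f)&=\mathbb E(\mu,\lambda x.\,w\,x\ast f\,x),\\
\mathbb E(\mathtt{normalize}\,\mu,f)&=\mathrm{inv}(\mathbb E(\mu,\lambda x.1))\ast\mathbb E(\mu,f).
\end{aligned}$$

**(Smp)** $\forall k:\mathtt{real}\to M[\tau].\ \exists s.\ \forall r.\ k\,r=\mathtt{smp}(s\,r)$.

**(Bor)** Every $A:\mathsf B$ has a code, every total code is the code of some $A:\mathsf B$, and
$$c\Vdash\iota\circ f\ \Rightarrow\ \mathrm{Int}(c,\mathbb E(\mathtt{unif},f)).$$

We do not need the statistical axioms of Sato et al. [2019, §5]. Their valid instances at the levels we treat become derivable.

**Lemma 5.1 (Covering).** *For each small type $\varsigma$ there is a closed term $\epsilon_\varsigma:\mathsf B\to\varsigma$ such that $\mathsf{Ax}_1\cup\mathcal O_1$ proves that every $k:\mathtt{real}\to\varsigma$ has the form $\epsilon_\varsigma\circ k'$. In particular, $\epsilon_\varsigma$ is provably onto.*

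The proof is in Appendix A.

### 5.2 Second-order axioms

The set $\mathsf{Ax}_2$ adds two schemes. The first says that a definable function exists as an object if it preserves random elements. For each formula $\phi(x,y)$, with $x:\sigma$, $y:\tau$ and possibly parameters, we take:

**(Fun)** If $\forall x\,\exists!y.\,\phi(x,y)$ and
$$\forall a:\mathtt{real}\to\sigma.\ \exists b:\mathtt{real}\to\tau.\ \forall r.\ \phi(a\,r,b\,r),$$
then $\exists f\,\forall x.\,\phi(x,f\,x)$.

The second collects codes into a set. For small $\varsigma$ and $k:\mathsf B\to\varsigma$, we take:

**(Col)** $\exists H:\mathtt{set}.\ \forall x.\ \big((\exists A.\ x=kA)\iff\exists c\in H.\ \exists A.\ c\Vdash A\land x=\epsilon_\varsigma A\big)$.

### 5.3 Higher-order axioms

For $G:\mathsf B\to\mathtt{real}$, let $\forall^GA.\,\phi$ say that $\phi$ holds except over countably many values of $G$:
$$\exists s:\mathtt{nat}\to\mathtt{real}.\ \forall A.\ (\forall n.\ GA\ne s\,n)\Rightarrow\phi.$$
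Let $\tau=\sigma\to\varsigma$, with $\sigma$ tame and $\varsigma$ small. For $k:\mathsf B\to\tau$ and $x:\tau$, define convergence by
$$k\rightsquigarrow_Gx\quad\equiv\quad\forall a:\mathtt{real}\to\sigma.\ \forall^GA.\ (kA)\circ a=x\circ a.$$
The set $\mathsf{Ax}_3$ adds the following to $\mathsf{Ax}_2$, where $f:\tau\to\varsigma$.

**(Cont)** $\mathrm{Enum}(G)\land k\rightsquigarrow_Gx\ \Rightarrow\ \forall^GA.\ f(kA)=f\,x$.

**(Dens)** $\mathrm{Enum}(G)\ \Rightarrow\ \exists d:\mathsf B\to\tau.\ \forall x:\tau.\ \exists h:\mathsf B\to\mathsf B.\ d\circ h\rightsquigarrow_Gx$.

## 6 Semantics

### 6.1 Background

A quasi-Borel space is a set $X$ with a family of maps $\mathbb R\to X$, called *random elements*. The family contains the constants and is closed under precomposition with Borel maps and under gluing along countable Borel partitions. Morphisms are the maps that preserve random elements. The category is Cartesian closed, and the points of $X^{\mathbb R}$ are the random elements of $X$.

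As in Sato et al., $M$ denotes the measure monad of Ścibior et al. [2018]. A measure on $X$ is the image of a $\sigma$-finite measure on a standard Borel space. Two measures are identified if they give the same integral to every morphism $X\to[0,\infty]$. The random measures are the families $r\mapsto\alpha(r,-)_*(\mu|_{D_r})$, where $\mu$ is $\sigma$-finite on $\Omega$, the set $D\subseteq\mathbb R\times\Omega$ is Borel, and $\alpha:D\to X$ is a morphism.

We use the same symbol for a type and its interpretation. The following lemma and proposition are proved in Appendix B.

**Lemma 6.1 (Rank).** *There is a map $\rho:\mathsf B\to\omega_1$ such that:*

1. *for each random element $a$ of $\mathsf B$, the map $\rho\circ a$ has countable range and Borel fibres;*
2. *the map $A\mapsto(\rho(A),A(0))$ is onto $\omega_1\times\mathbb R$.*

**Proposition 6.2.** *The sets $\{r:r\in H\}$, for $H:\mathtt{set}$, are exactly the unions of at most $\aleph_1$ Borel sets. The sentence $\exists G.\,\mathrm{Enum}(G)$ is valid if and only if CH holds.*

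Under CH every set of reals is such a union. In that case $\mathcal O_2$ is true third-order arithmetic.

### 6.2 Soundness and completeness

**Theorem 6.3 (PL Soundness and Completeness).** *All axioms of $\mathsf{Ax}_3$ are valid. Moreover:*

1. *A level 1 judgment is valid if and only if it is derivable in PL from $\mathsf{Ax}_1\cup\mathcal O_1$.*
2. *A level 2 judgment is valid if and only if it is derivable in PL from $\mathsf{Ax}_2\cup\mathcal O_2$.*
3. *Under CH, a level 3 judgment is valid if and only if it is derivable in PL from $\mathsf{Ax}_3\cup\mathcal O_2$.*

Appendix B proves validity of the axioms. Together with the soundness of the rules of PL [Sato et al. 2019, §7], this gives the "if" directions. Appendices C and D prove the converses.

**Corollary 6.4 (UPL and RPL Completeness).** *The same statements hold for a UPL judgment $\Gamma\mid\Psi\vdash e:\tau\mid\phi$ and an RPL judgment $\Gamma\mid\Psi\vdash e_1:\tau_1\sim e_2:\tau_2\mid\phi$. Their level is that of the PL judgment obtained by substituting the programs into $\phi$.*

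*Proof.* A derivation uses finitely many axioms and oracle sentences. Add these to $\Psi$ and apply the equi-derivability theorems of Sato et al. [2019, §6]. ∎

**Corollary 6.5 (Optimality).** *Level 1 validity is Turing equivalent to $\mathcal O_1$. Level 2 validity is Turing equivalent to $\mathcal O_2$, and under CH so is level 3 validity.*

*Proof.* Each oracle is the set of valid sentences in a decidable fragment of its level. Conversely, given a sentence, search for a derivation of it or of its negation. ∎

## 7 Limits of Completeness

Call a set $\mathsf{Ax}$ of valid sentences *arithmetically complete* if every valid level 2 sentence is derivable from $\mathsf{Ax}\cup\mathcal O_1$.

**Theorem 7.1.**

1. *Under CH, no recursive set of valid sentences is arithmetically complete.*
2. *No recursive set of valid sentences that remain valid in all forcing extensions is arithmetically complete.*
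3. *Under Martin's axiom, $\neg$CH and $\omega_1^L=\omega_1$, the set $\mathsf{Ax}_2$ with one further valid sentence is arithmetically complete.*

*Hence, if ZFC is consistent, it does not decide whether a recursive arithmetically complete set exists.*

*Proof.* (1) Otherwise $\mathcal O_2$ would be recursively enumerable in $\mathcal O_1$. Third-order arithmetic defines truth for second-order arithmetic, so it would define its own truth. This contradicts Tarski's theorem.

(2) By (1), we may assume that CH fails. Then $\neg\exists G.\,\mathrm{Enum}(G)$ is valid. Suppose that it were derivable. Collapse $2^{\aleph_0}$ to $\aleph_1$ with countable conditions. This adds no reals, so it preserves $\mathcal O_1$, and the derivation remains sound. But CH holds in the extension, contradicting Proposition 6.2.

(3) Under these hypotheses every set of at most $\aleph_1$ reals is coanalytic [Martin and Solovay 1970]. Apply this to a set of analytic codes for $\aleph_1$ Borel sets. It follows that their union is $\boldsymbol\Sigma^1_2$. Conversely, every $\boldsymbol\Sigma^1_2$ set is a union of $\aleph_1$ Borel sets [Kechris 1995, 38.8].

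The sentence saying that the extensions of the elements of $\mathtt{set}$ are exactly the sections of a fixed universal $\Sigma^1_2$ set is therefore valid. With this axiom, every sentence of $\mathcal O_2$ is provably equivalent to a true ground sentence. Now apply Theorem 6.3(2).

Finally, the hypotheses of (1) hold in $L$, and those of (3) hold in a ccc extension of $L$. ∎

## 8 Related Work

**Verification of probabilistic programs.** The closest work is Sato et al. [2019], whose language, logics and semantics we use. Hirata et al. [2022] formalized a version of that framework in Isabelle/HOL. Aguirre et al. [2021] and Kura and Unno [2024] developed further sound systems over quasi-Borel spaces and domains.

Relative completeness is known for discrete imperative programs [Batz et al. 2021], and Avanzini et al. [2025] prove relational completeness results in that setting. Honda et al. [2006] treat deterministic higher-order functions. We know of no earlier completeness theorem for a higher-order assertion logic with the quasi-Borel semantics.

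**Semantics of probabilistic programs.** Sabok et al. [2021] connected second-order quasi-Borel types with the Borel-on-Borel families of descriptive set theory, and proved first-order full abstraction for name generation. Lemma 6.1 constructs such families using the transforms of Vaught [1974].

Helfer et al. [2026] study the intuitionistic logic of a topos of sheaves on standard Borel spaces. They validate a principle that all functions on standard Borel spaces are Borel, which is analogous to (Bor), and they ask for an axiomatization of Borel mathematics. CH arises in their work in a different way, in comparing Grothendieck topologies.

**Higher-type functionals.** Our continuity and density theorems are analogues, for sequences of length $\omega_1$, of those of Kleene [1959] and Kreisel [1959]. The network argument adapts the pseudobases for function spaces of Michael [1966]. Appendix C uses standard realizability, and both completeness proofs treat measures by $\top\top$-lifting [Katsumata 2005].

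## 9 Conclusion

We have strengthened the soundness theorem for PL, UPL and RPL to soundness and relative completeness, with optimal oracles. At the first level the oracle is the arithmetic of the reals. At the second level validity depends on set theory, and under CH the higher tame types add no further complexity. It remains open whether this last collapse holds without CH, and whether it extends to all types with distributions over functionals.

## A Proofs on Retracts and Covers

All arguments in this appendix take place in $\mathsf{Ax}_1\cup\mathcal O_1$. Every type has a closed recursion-free term, which we use as a default value.

Structural recursion defines the length $\mathtt{len}$ of a list, its entries $\mathtt{nth}$, and $\mathtt{tab}(n,f)=[f0,\dots,f(n-1)]$. By induction, a list is determined by its length and entries, and $\mathtt{tab}(n,f)$ has the stated length and entries.

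Call a closed term *elementary* if, apart from these three operations, it uses recursion only at type $\mathtt{nat}\to\mathtt{real}$. Write $\sigma\lhd\tau$ if there are elementary $i:\sigma\to\tau$ and $p:\tau\to\sigma$ with $p\circ i=\mathrm{id}$ provable. This relation is transitive and is preserved by $\times$, $\mathtt{list}$ and $\to$. Moreover,
$$\mathtt{list}(\tau)\lhd\mathtt{nat}\times(\mathtt{nat}\to\tau).\tag{1}$$

Every Basic type is a retract of $\mathtt{real}$. For base types and products, use the primitives. Encode a list $l$ of reals as $\langle\mathtt{len}\,l,\ g(\mathtt{len}\,l)\rangle$, where $g(0)=0$ and $g(n+1)=\langle\mathtt{nth}(l,n),g(n)\rangle$. Decode it by $\mathtt{tab}$ and iterated projections.

Given small types $\varsigma_1,\dots,\varsigma_k$, define
$$T_0=\mathtt{real}\to(\mathtt{real}\times\varsigma_1\times\dots\times\varsigma_k),\qquad T_{n+1}=T_n\to T_0.$$

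**Lemma A.1.** *We have $\mathsf B\lhd T_0$, $(\mathtt{real}\to T_n)\lhd T_n\lhd T_{n+1}$ and $(T_n\to T_{n+1})\lhd T_{n+1}$. Every tame type built from the $\varsigma_i$ is a retract of some $T_n$, and every second-order type built from them is a retract of $T_1$.*

*Proof.* The type $\mathsf B$ and each $\varsigma_i$ are retracts of $T_0$, using projections and defaults. Pairing gives $(\mathtt{real}\to T_0)\lhd T_0$, and exchanging arguments gives the same for $T_{n+1}$. Since $\mathtt{real}\lhd T_n$, it follows that
$$T_n\times T_n\lhd(\mathtt{bool}\to T_n)\lhd T_n,$$
and by (1) that $\mathtt{list}(T_n)\lhd T_n$.

Constant functions give $T_0\lhd T_1$, and $T_n\lhd T_{n+1}$ follows by induction. Finally,
$$(T_n\to T_{n+1})\cong(T_n\times T_n\to T_0)\lhd T_{n+1}.$$
The last assertion follows by induction on types. ∎

**Proof of Lemma 5.1.** Say that $\sigma$ *covers* $\tau$ if there is an elementary $\epsilon:\sigma\to\tau$ through which every $k:\mathtt{real}\to\tau$ provably factors.

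Covering is transitive and is preserved by products, and every type covers its retracts. It is preserved by $\tilde\tau\to(-)$, by uncurrying and $\mathtt{real}\times\tilde\tau\lhd\mathtt{real}$. By (Smp), the type $\mathtt{real}\to\tau\times\mathtt{pReal}$ covers $M[\tau]$.

The Basic types, $\mathsf B\times\mathsf B$ and $\tilde\tau\to\mathsf B$ are all retracts of $\mathsf B$. Induction on $\varsigma$, using (1) for lists, shows that $\mathsf B$ covers $\varsigma$. ∎

## B Soundness of the Axioms

### B.1 The first-order axioms and (Fun)

The schemes (Str), (Meas), (Exp) and (Bor) follow from the definitions, since assertions are interpreted as arbitrary subsets. The scheme (Fun) restates the definition of a morphism.

For (Smp), let a random measure be given by $(D,\alpha,\mu)$. The case $\mu=0$ is trivial. Otherwise write $\mu=g\cdot P$, with $P$ a probability measure and $g$ a Borel density, and choose a Borel $h$ with $P=h_*\mathtt{unif}$. Put $s\,r\,u=\langle\alpha(r,hu),g(hu)\rangle$ if $(r,hu)\in D$. Elsewhere use the default value with weight $0$.

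### B.2 The rank function

There are random elements $(a_\xi)_{\xi<\omega_1}$ of $\mathsf B$ such that the range of every random element is contained in the range of some $a_\xi$.

To construct them, take a universal $\boldsymbol\Sigma^0_{1+\xi}$ set $W$ [Kechris 1995, 22.3]. Let a real $p$ code a sequence $(p_q)_{q\in\mathbb Q}$ of parameters. Define $a_\xi(p)(x)=\sup\{q:(p_q,x)\in W\}$ when this is finite, and $0$ otherwise. The range of $a_\xi$ contains every function whose sets $\{A>q\}$ are all $\boldsymbol\Sigma^0_{1+\xi}$. For a Borel function on $\mathbb R^2$, one $\xi$ works for all sections.

**Proof of Lemma 6.1.** Let $Z$ be the Polish space of graphs on $\mathbb N$, with the action of the permutation group $S_\infty$. We use three classical facts:

- Isomorphism on $Z$ is analytic but not Borel [Friedman and Stanley 1989]. By Suslin's theorem, it is not coanalytic.
- Each isomorphism class is Borel [Kechris 1995, 15.14].
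- For a Borel subset of a product of Polish spaces, the set of points with comeager section is Borel [Kechris 1995, 16.1].

Identify $Z$ with a Borel subset of $\mathbb R\setminus\{0\}$. For $A\in\mathsf B$ and $z\in Z$, put
$$Q(A,z)=1\iff\{g\in S_\infty:A(g\cdot z)>0\}\text{ is comeager},$$
and $Q(A,z)=0$ otherwise. This value is independent of $A(0)$ and depends on $z$ only through its isomorphism class. For every random element $a$, the function $(r,z)\mapsto Q(a(r),z)$ is Borel. If $A_z$ is the indicator of the class of $z$, then $Q(A_z,z')=1$ exactly when $z'\cong z$.

We choose pairs $z_\xi\not\cong z'_\xi$ by recursion on $\xi<\omega_1$. Let $\mathcal F_\xi$ consist of the ranges of the $a_\eta$ and the functions $A_{z_\eta},A_{z'_\eta}$, for $\eta<\xi$. The relation
$$z\equiv_\xi z'\iff\forall A\in\mathcal F_\xi.\ Q(A,z)=Q(A,z')$$
is a countable intersection of coanalytic relations, so it is coanalytic. It contains isomorphism, and therefore contains it strictly. Choose $z_\xi\equiv_\xi z'_\xi$ with $z_\xi\not\cong z'_\xi$.

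The graph $z_\xi$ is not isomorphic to any earlier $z_\eta$ or $z'_\eta$. Otherwise the indicator of that class would belong to $\mathcal F_\xi$ and would distinguish $z_\xi$ from $z'_\xi$.

Let $\rho(A)$ be the least $\xi$ with $Q(A,z_\xi)\ne Q(A,z'_\xi)$, or $0$ if there is none. Suppose that the range of $a$ lies in that of $a_\eta$. Then no $\xi>\eta$ satisfies this inequality for any $a(r)$. So $\rho\circ a$ is determined by countably many Borel tests, which proves the first claim. Also $\rho(A_{z_\xi})=\xi$, and changing the value of $A_{z_\xi}$ at $0$ does not affect $\rho$. This proves the second. ∎

Lemma 6.1 and gluing give the following principle.

> **(∗)** For any random elements $(b_\xi)_{\xi<\omega_1}$ of $X$, the map $A\mapsto b_{\rho(A)}(A(0))$ is a morphism $\mathsf B\to X$. Its range is the union of the ranges of the $b_\xi$.

**Proof of Proposition 6.2.** The set described by $H$ is the union of the analytic sets $\{r:\exists p.\ H(a_\xi(p))=[r]\}$. Each of these is a union of $\aleph_1$ Borel sets. Conversely, given Borel sets $C_\xi$, apply (∗) with $b_\xi(r)=[r]$ for $r\in C_\xi$ and $b_\xi(r)=[\,]$ otherwise.

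If $\mathrm{Enum}(G)$ holds, then $\mathbb R$ is the union of the $\aleph_1$ countable ranges of the maps $G\circ a_\xi$, so CH holds. Conversely, under CH, compose $\rho$ with a bijection $\omega_1\to\mathbb R$. ∎

**Validity of (Col).** Given $k$, Lemma 5.1 provides random elements $b_\xi$ of $\mathsf B$ with $k\circ a_\xi=\epsilon_\varsigma\circ b_\xi$. The relation $b_\xi(p)(x)=y$ is Borel, so it is a section $V_{e_\xi}$ of $V$. Thus $\langle e_\xi,p\rangle\Vdash b_\xi(p)$ for every $p$. By (∗), all these codes together form the extension of some $H:\mathtt{set}$, which is the required witness. ∎

### B.3 Continuity and density

If CH fails, then (Cont) and (Dens) hold vacuously by Proposition 6.2. Assume CH for the rest of this appendix.

Call a space *thin* if it has at most $\aleph_1$ random elements. Small types are thin by Lemma 5.1. If $Y$ is thin, so is $Y^{\mathbb R}$, because $\mathbb R^2\cong\mathbb R$.

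Say that $(y_\xi)_{\xi<\omega_1}$ *converges* to $y$ in $Y^X$ if, for every random element $a$ of $X$, we have $y_\xi\circ a=y\circ a$ for all but countably many $\xi$.

**Lemma B.1 (Continuity).** *Suppose that $(y_\xi)$ converges to $y$ in $Y^X$ and that $f:Y^X\to W$ is a morphism to a thin space. Then $f(y_\xi)=f(y)$ for all but countably many $\xi$.*

*Proof.* Choose distinct reals $u_\xi$. For $S\subseteq\omega_1$, define $b_S(u_\xi)=y_\xi$ for $\xi\in S$, and $b_S(u)=y$ at all other reals.

We claim that $b_S$ is a random element of $Y^X$. We must check that $r\mapsto b_S(hr)(ar)$ is random for every Borel $h$ and every random element $a$ of $X$. Only countably many $\xi\in S$ have $y_\xi\circ a\ne y\circ a$. For each of these, the map equals $y_\xi\circ a$ on the Borel set $h^{-1}(u_\xi)$. Everywhere else it equals $y\circ a$. The claim follows by gluing.

If $E=\{\xi:f(y_\xi)\ne f(y)\}$ were uncountable, the maps $f\circ b_S$ for $S\subseteq E$ would be $2^{\aleph_1}$ distinct random elements of $W$. This contradicts thinness. ∎

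A *network* for $X$ is a family of at most $\aleph_1$ subsets of $X$ with the following property: for every morphism $f$ from $X$ to a thin space, each point lies in a member on which $f$ is constant. The singletons form a network for a thin space. Networks pass to retracts, by taking preimages under the section.

**Lemma B.2 (Density).** *If $X^{\mathbb R}$ has a network and $Y$ is thin, then $Y^X$ has a network. It also has a subset $D$ of size at most $\aleph_1$ such that every point is the limit of a sequence from $D$.*

*Proof.* For $N$ in the given network and $b\in Y^{\mathbb R}$, put
$$[N,b]=\{y\in Y^X:\ y\circ a=b\text{ for all }a\in N\}.$$
Let $\mathcal K$ consist of the countable intersections of these sets. By CH, $|\mathcal K|\le\aleph_1$.

Fix $y$. The map $a\mapsto y\circ a$ is a morphism from $X^{\mathbb R}$ to the thin space $Y^{\mathbb R}$. So each $a$ lies in some $N$ with $y\in[N,y\circ a]$.

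List all the sets $[N,b]$ containing $y$ as $(K_\eta)_{\eta<\omega_1}$, allowing repetitions. Put $L_\xi=\bigcap_{\eta\le\xi}K_\eta\in\mathcal K$. By the previous paragraph, *every* sequence with $y_\xi\in L_\xi$ converges to $y$.

For $D$, choose one point from each nonempty member of $\mathcal K$. To see that $\mathcal K$ is a network, let $f$ be a morphism to a thin space. If $f$ were constant on no $L_\xi$, we could choose $y_\xi\in L_\xi$ with $f(y_\xi)\ne f(y)$ for every $\xi$. This contradicts Lemma B.1. ∎

By Lemmas A.1 and B.2 and induction, each $T_n$ has a network. Hence so does every tame type, and Lemma B.2 applies to $\tau=\sigma\to\varsigma$ for all tame $\sigma$ and small $\varsigma$.

**Validity of (Cont).** If the conclusion fails, choose $(A_\xi)_{\xi<\omega_1}$ with distinct values $GA_\xi$ and with $f(kA_\xi)\ne f\,x$. The hypothesis implies that $(kA_\xi)$ converges to $x$, contradicting Lemma B.1. ∎

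**Validity of (Dens).** Assume $\mathrm{Enum}(G)$. By gluing, the composite of $G$ with any function from $\mathbb R$ to a quasi-Borel space is a morphism. Obtain $d$ by composing $G$ with a surjection $\mathbb R\to D$, where $D$ is given by Lemma B.2.

Given $x$, choose $A_\xi$ such that $(dA_\xi)$ converges to $x$. Enumerate $\mathbb R$ as $(u_\xi)_{\xi<\omega_1}$ without repetition, and put $hA=A_\xi$ when $GA=u_\xi$. Then $d\circ h\rightsquigarrow_Gx$. ∎

## C Completeness at Level 1

With (Str), PL is classical many-sorted logic. By Henkin's completeness argument, it suffices to show that a level 1 sentence has the same truth value in every model of $\mathsf{Ax}_1\cup\mathcal O_1$. Here a model assigns a set to each type and an operation to each term with free variables. It need not be a standard model. By Appendix B, $\mathbf{QBS}$ is one such model.

### C.1 Combinators

**Lemma C.1.** *For every analytic relation $P(x_1,\dots,x_n,y)$ there is a real $c$ such that $c\cdot x_1\cdots x_{n-1}$ is always defined, and $c\cdot x_1\cdots x_n=y$ whenever $y$ is the unique solution of $P(\vec x,y)$.*

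*Proof.* By the definition of $\mathsf U$, there is a Borel function $s$ with
$$\mathsf U(s(x_1,\dots,x_{n-1}),x_n,y)\iff P(\vec x,y).$$
For $n=1$ this is the claim. For $n>1$, apply the induction hypothesis to the graph of $s$. ∎

We obtain codes for the following operations.

1. The combinator $\mathsf K$, the primitives, pairing, and constructors and case distinctions for data. Here lists are represented by a fixed Borel coding of finite sequences.

2. The combinator $\mathsf S$, with $\mathsf S\cdot c\cdot d\cdot x=(c\cdot x)\cdot(d\cdot x)$ whenever the right side is defined. Use the analytic relation
$$\exists u,v.\ \mathsf U(c,x,u)\land\mathsf U(d,x,v)\land\mathsf U(u,v,y).$$

3. An iterator sending $c,d,n,z$ to $d_n\cdot z$ whenever this is defined, where $d_0=d$ and $d_{j+1}=c\cdot d_j$. Quantify existentially over the finite sequence of iterates.

4. An integrator $\mathsf I$ such that $\mathrm{Int}(c,y)$ implies $\mathsf I\cdot c=\iota(y)$.

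For the last item, write $\mathsf U$ as the projection of a Borel set $F\subseteq\mathbb R^4$. Consider the following relation between $c$ and $\iota(y)$: there are functions $h:\mathbb R\to[0,\infty]$ and $z:\mathbb R\to\mathbb R$ of Baire class at most 2 such that
$$(c,r,\iota(hr),zr)\in F\ \text{ for almost all }r\in[0,1],\qquad y=\int_0^1h.$$
This relation is analytic. Indeed, such functions lie in a Borel parametrized family, and integration with a parameter preserves Borelness [Kechris 1995, 17.25].

If $\mathrm{Int}(c,y)$ holds, a measurable witness $z$ exists by Jankov–von Neumann uniformization [Kechris 1995, 18.1]. Every measurable function agrees almost everywhere with one of Baire class 2. Hence $\iota(y)$ is a solution. It is the only one, since $c$ determines $h$ almost everywhere.

Let $\Sigma(\vec k)$ be a ground formula stating that the finitely many reals $\vec k$ have these properties. The sentence $\exists\vec k.\,\Sigma(\vec k)$ is true, so it holds in every model of $\mathcal O_1$.

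### C.2 Realizability

Work in a model of $\mathsf{Ax}_1\cup\mathcal O_1$ and fix $\vec k$ satisfying $\Sigma$. Define PL formulas $c\Vdash_\tau x$ by induction on types:

- At a base type, $c=\iota(x)$, where $\iota$ is the identity on $\mathtt{real}$.
- At a product or list type, $c$ codes a pair or sequence of realizers of the components.
- At $\sigma\to\tau$, whenever $d\Vdash x$, the value $c\cdot d$ is defined and realizes $f\,x$.
- At $M[\tau]$, $c\Vdash\mu$ means $c\Vdash\lambda f.\,\mathbb E(\mu,f)$.

At $\mathsf B$ this agrees with Section 4.

**Lemma C.2.** *For each term $t$ there is an applicative expression $t^*$ in $\vec k$ and in variables for codes, depending only on $t$, with the following property. Given realizers of the free variables of $t$, the expression $t^*$ is defined and realizes $t$.*

*Proof.* Use induction on $t$, treating recursion-free terms first. Application and abstraction are handled by bracket abstraction with $\mathsf S$ and $\mathsf K$. The data operations have the codes listed above.

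Expectation is realized by application. By (Bor), $\mathsf I$ realizes $\mathtt{unif}$. For each remaining probabilistic construct, (Exp) expresses its expectation functional as a $\lambda$-term in primitives and previously realized functionals.

It remains to treat $g=(\mathtt{letrec}\ f\,z=e)$. Let $c$ realize $\Phi=\lambda f.\lambda z.\,e$, and let $d$ realize a default function. We show by induction on $n$ *inside the model* that the iterate $d_n$ is defined and realizes some function $g_n$ agreeing with $g$ on arguments of size less than $n$. The base case is immediate. For the step, $c\cdot d_n$ realizes $\Phi g_n$, which has the required property by (Guard) and $g=\Phi g$.

The size of an argument can be read from its code. Thus the iterator gives a code sending a realizer $z'$ of $z$ to $d_{|z|+1}\cdot z'$. This code realizes $g$. ∎

**Proof of Theorem 6.3(1).** Let $\phi$ be a level 1 sentence. By extensionality and (Meas), replace each equation by a formula whose equations are at base types. The new quantifiers are over small types, since $\tilde\tau\to\mathtt{pReal}$ is small.

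By Lemma 5.1, replace each quantified variable $x:\varsigma$ by $\epsilon_\varsigma A$, with $A:\mathsf B$. By (Bor), replace the quantifiers over $\mathsf B$ by quantifiers over total codes. Lemma C.2 now turns each atomic formula into a ground formula about those codes and $\vec k$.

In every model, therefore, $\phi$ is equivalent to one fixed ground sentence $\exists\vec k.\,\Sigma(\vec k)\land\phi^*(\vec k)$. The oracle $\mathcal O_1$ decides that sentence. ∎

## D Completeness at Levels 2 and 3

Let $\mathcal A$ and $\mathcal A'$ be models of $\mathsf{Ax}_2\cup\mathcal O_2$. We show that they agree on level 2 sentences. Under CH, we show that they agree on level 3 sentences if both satisfy $\mathsf{Ax}_3$. Taking one of them to be $\mathbf{QBS}$ then proves the theorem.

The *oracle part* of a model consists of its base types, its primitives, and the family of sets $\{r:r\in H\}$. The two oracle parts are elementarily equivalent. By the Keisler–Shelah theorem [Shelah 1971], elementarily equivalent structures have isomorphic ultrapowers. After taking ultrapowers of the full models, we may therefore assume that their oracle parts are identical.

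### D.1 A logical relation

Define $\approx_\tau$ between the two interpretations of $\tau$:

- At base types it is equality.
- Pairs are related componentwise. Lists are related if they have equal lengths and related entries.
- Functions are related if they send related arguments to related results.
- Measures satisfy $\mu\approx\mu'$ if $\mathbb E(\mu,f)=\mathbb E(\mu',f')$ whenever $f\approx f'$.

Call a type *matched* if $\approx$ is a bijection at that type. Call a term *invariant* if related environments give it related values.

**Lemma D.1.** *Elementary terms are invariant, and retracts of matched types are matched. A term is invariant provided that $I$, $\sigma$ and $I\to\sigma$ are matched for the type $I\to\sigma$ of each of its $\mathtt{letrec}$ expressions.*

*Proof.* The usual induction treats the $\lambda$-calculus and the data operations, including $\mathtt{len}$, $\mathtt{nth}$ and $\mathtt{tab}$. Expectation preserves $\approx$ by definition. Related functions $\mathtt{real}\to\mathtt{pReal}$ have a common code, so (Bor) gives $\mathtt{unif}\approx\mathtt{unif}$. The other probabilistic constructs follow from (Exp).

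Let $g$ be the value of $\mathtt{letrec}\ f\,z=e$ in $\mathcal A$, and suppose that the three types are matched. Choose $g'$ with $g\approx g'$. For $z\approx z'$, the element $g\,z=e(g,z)$ is related both to $g'z'$ and, by the induction hypothesis, to $e(g',z')$. Hence $g'z'=e(g',z')$ for all $z'$. By (Guard) and induction, this equation has only one solution in $\mathcal A'$. So $g'$ is the value of the recursive term there.

Suppose that invariant terms $i,p$ make $\sigma$ a retract of a matched type. If $i\,x\approx y'$, then $x\approx p\,y'$. If $x\approx x'$ and $x\approx x''$, then $i\,x'=i\,x''$, so $x'=x''$. The same holds with the models exchanged, so $\sigma$ is matched.

Finally, $\mathsf B$ is matched by (Bor). Its retract $\mathtt{nat}\to\mathtt{real}$ is matched, since the retraction uses no recursion. Thus all elementary terms are invariant, and the previous paragraph applies to $\lhd$. ∎

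Call a formula *invariant* if its terms are invariant and its variables and equations have matched types. We also allow subformulas $r\in H$ with a parameter $H:\mathtt{set}$, which corresponds to any parameter with the same members in the other model. By induction, an invariant formula has the same truth value in the two models under corresponding parameters.

**Lemma D.2 (Transfer).** *Suppose that $\sigma$, $\tau$, $\mathtt{real}\to\sigma$ and $\mathtt{real}\to\tau$ are matched. Suppose also that, in either model, the graph of every $f:\sigma\to\tau$ is defined by an invariant formula with parameters. Then $\sigma\to\tau$ is matched.*

*Proof.* Given $f$ in $\mathcal A$, transfer its defining formula to $\mathcal A'$. There it defines a function $F$, with $f\,x\approx F(x')$ whenever $x\approx x'$.

For $a':\mathtt{real}\to\sigma$, choose $a\approx a'$ and then $b'$ with $f\circ a\approx b'$. We have $F(a'r)=b'r$ for all $r$. By (Fun), $F$ is represented by an element $f'$, and $f\approx f'$. Extensionality gives uniqueness. The other direction is symmetric. ∎

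### D.2 Second-order types

**Lemma D.3.** *If the small types $\varsigma$ and $\varsigma'$ are matched, then so are $\tilde\tau\to\varsigma$ and $\varsigma\to\varsigma'$.*

*Proof.* At any small type, every element of either model has a partner. Indeed, it has the form $\epsilon A$, where $\epsilon$ is elementary and $\mathsf B$ is matched. Basic types are matched because they are retracts of $\mathtt{real}$. So partners at $\tilde\tau\to\varsigma$ are unique by extensionality.

For $f:\varsigma\to\varsigma'$, apply (Col) to $\lambda A.\langle\epsilon_\varsigma A,f(\epsilon_\varsigma A)\rangle$. This gives $H$ such that
$$f\,x=y\iff\exists c\in H.\ \exists A.\ c\Vdash A\land\langle x,y\rangle=\epsilon_{\varsigma\times\varsigma'}A.$$
The right side is invariant, so Lemma D.2 applies. ∎

Every small type is matched, by induction on its structure. We have just seen that partners exist. Their uniqueness is immediate for products and lists, and follows from Lemma D.3 for functions.

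For $M[\varsigma]$, Lemma D.3 shows that $\varsigma\to\mathtt{pReal}$ is matched. Suppose that $\mu\approx\mu'$ and $\mu\approx\mu''$. Every test function $f'$ has a partner $f$, and
$$\mathbb E(\mu',f')=\mathbb E(\mu,f)=\mathbb E(\mu'',f').$$
By (Meas), $\mu'=\mu''$. The other direction is symmetric.

**Proof of Theorem 6.3(2).** By Lemma D.3, $T_1=T_0\to T_0$ is matched. By Lemmas A.1 and D.1, all second-order types are matched. Every level 2 sentence is therefore invariant. ∎

### D.3 Tame types

**Proof of Theorem 6.3(3).** Assume CH, and let both models satisfy $\mathsf{Ax}_3$. By part (2), they satisfy all valid level 2 sentences. In particular, they satisfy $\exists G.\,\mathrm{Enum}(G)$ and the statement that two sequences never exhaust the reals. So if $\mathrm{Enum}(G)$ holds, any two statements that hold $\forall^GA$ hold together for some $A$.

We prove by induction that $T_n$ is matched, the case $n=1$ being known. Suppose that $T_n$ is matched, with $n\ge1$. In either model, take $f:T_n\to T_0$. Choose $G$ with $\mathrm{Enum}(G)$, choose $d:\mathsf B\to T_n$ by (Dens), and put $e=f\circ d$. We claim that
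$$f\,x=y\iff\exists h:\mathsf B\to\mathsf B.\ \big(d\circ h\rightsquigarrow_Gx\ \land\ \forall^GA.\ e(hA)=y\big).\tag{2}$$
The forward implication follows from (Dens) and (Cont). For the converse, (Cont) gives $\forall^GA.\ e(hA)=f\,x$. Some $A$ satisfies both equations, so $f\,x=y$.

The parameters and variables on the right of (2) have base types or the types
$$\mathsf B,\quad\mathsf B\to\mathtt{real},\quad\mathsf B\to\mathsf B,\quad\mathsf B\to T_0,\quad\mathsf B\to T_n,$$
$$\mathtt{nat}\to\mathtt{real},\quad\mathtt{real}\to T_{n-1},\quad T_0,\quad T_n.$$
Its equations are at $\mathtt{real}$, $T_0$ and $\mathtt{real}\to T_0$. By Lemma A.1, all these types are retracts of $T_n$, as is $\mathtt{real}\to T_n$. The right side of (2) is therefore invariant, and Lemma D.2 shows that $T_{n+1}$ is matched.

By Lemma A.1, every tame type is matched. Hence every level 3 sentence is invariant. ∎
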